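# Absolutely irreducible polynomials detect Hilbertianity: a proof by interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bary-Soroker proved that a field is Hilbertian as soon as it has the irreducible specialization property for absolutely irreducible polynomials. We give a short elementary proof, valid in every characteristic. Lagrange interpolation replaces the theorems of Matsusaka–Zariski and Bertini–Noether on which the known proof rests.

## 1. Introduction

Throughout, "separable in $X$" includes "of positive degree in $X$". A field $K$ is *Hilbertian* if, for every irreducible $f\in K[t,X]$ separable in $X$, there are infinitely many $a\in K$ with $f(a,X)$ irreducible over $K$.

**Theorem** (Bary-Soroker [1, Theorem 1.1]). *Let $K$ be a field with the following property.*

> **(H)** *For every absolutely irreducible $g\in K[t,Y]$ separable in $Y$, there are infinitely many $a\in K$ with $g(a,Y)$ irreducible over $K$.*

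*Then $K$ is Hilbertian.*

In [1], both conditions ask for one $a$ outside the zeros of any prescribed nonzero polynomial. This is the same as asking for infinitely many $a$.

### Previous work

Dèbes and Haran raised the question and settled it for pseudo algebraically closed fields by a group-theoretic construction [3, Theorem 4.2]. Bary-Soroker [1] proved the general case. His is the only proof for arbitrary fields that I have found, and it is the one cited in the recent survey [5, Proposition 1.11]. There is an analogue for fully Hilbertian fields [2], but its hypothesis already provides linearly disjoint specializations.

The proof in [1] has three stages.

1. Using places and [6, Lemma 13.1.3], it reduces to specializing a regular extension so that the residue field has full degree and is linearly disjoint from a given finite Galois extension $L/K$.
2. It takes many copies of that extension, in independent variables $t_1,\dots,t_r$. It then restricts their compositum to a line while preserving absolute irreducibility. This uses the Matsusaka–Zariski theorem and the Bertini–Noether lemma [1, Lemma 2.4].
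3. It specializes all the copies at once. A pigeonhole argument on the subfields of $L$ shows that one copy is as required.

### What is new

We keep Bary-Soroker's idea of specializing many copies at once. The new contribution is a direct construction that replaces stage 2, which is where the substantial outside results enter.

The observation is that **(H) itself can do the work of Bertini's theorem**. Our curve has a rational point in one fibre, and (H) makes another fibre irreducible. We pull the curve back along Lagrange polynomials that interpolate between these two fibres. At the $i$-th interpolation node, the $i$-th copy has an irreducible fibre while all the other copies have rational points. This forces the copies to be independent.

The argument stays in the single variable $t$. It needs no Bertini-type theorem, extension of places, ramification theory or Galois correspondence. Stage 3 becomes a single inequality of degrees. Beyond basic facts on rings and field extensions, we use only Gauss's lemma, the primitive element theorem, and Hensel's lemma in the following form: if $f\in L[t,X]$, then a simple root in $L$ of $f(0,X)$ lifts to a root of $f$ in $L[[t]]$.

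The two lemmas in Section 2 and the reduction in Step 1 are standard (compare [1, Lemma 2.2]), and we prove them in full. Pulling back covers along rational functions is also a familiar device; see, for example, [4].

## 2. Two standard lemmas

An *order* is a domain $A\supseteq K[t]$ that is free of finite rank as a $K[t]$-module. A $K[t]$-basis of $A$ is then a $K(t)$-basis of its fraction field $\operatorname{Frac}A$. For $a\in K$, the *fibre*
$$A|_a=A/(t-a)A$$
is a $K$-algebra whose dimension is the rank of $A$. Call $A$ *good* if $A|_a$ is a field for infinitely many $a\in K$.

For example, if $f\in K[t,X]$ is irreducible and monic in $X$, then $K[t,X]/(f)$ is an order. It is good exactly when $f(a,X)$ is irreducible for infinitely many $a\in K$.

**Lemma 1.** *Let $A,B$ be orders with $K(t)\subseteq\operatorname{Frac}A\subseteq\operatorname{Frac}B$. If $B$ is good, then so is $A$.*

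*Proof.* Express a basis of $A$ in terms of a basis of $B$. This gives a matrix $M$ over $K(t)$ whose rank is the rank of $A$. Let $q\in K[t]$ be a common denominator of its entries, so that $A\subseteq B[1/q]$.

For all but finitely many $a\in K$, we have $q(a)\ne0$ and $\operatorname{rank}M(a)=\operatorname{rank}M$. For these $a$, the inclusion induces a $K$-algebra homomorphism $A|_a\to B|_a$ with matrix $M(a)$, which is therefore injective. Finally, a finite-dimensional $K$-subalgebra of a field is a field. ∎

**Lemma 2.** *Let $F\subseteq K((t))$ be a finite separable extension of $K(t)$.*

*(a) We have $F=K(t,y)$ for some $y\in K[[t]]$ whose monic minimal polynomial $g$ over $K(t)$ lies in $K[t,Y]$ and is absolutely irreducible.*

*(b) If (H) holds, then every order with fraction field $F$ is good.*

*Proof.* (a) Take a primitive element $y$. After multiplying it by a suitable nonzero polynomial in $t$, we have $y\in K[[t]]$ and $g\in K[t,Y]$.

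Suppose $g$ factors over an algebraic closure $\overline K$. Since $g$ is monic in $Y$, we get $h(t,y)=0$ for some nonzero $h\in\overline K[t,Y]$ with $\deg_Yh<\deg_Yg$. Write $h=\sum_j\omega_jh_j$, where the $\omega_j\in\overline K$ are linearly independent over $K$ and $h_j\in K[t,Y]$. Comparing coefficients of each power of $t$ in $\sum_j\omega_jh_j(t,y)=0$ gives $h_j(t,y)=0$ for all $j$. By minimality of $g$, every $h_j$ is zero, a contradiction.

(b) The order $K[t,y]\cong K[t,Y]/(g)$ is good by (H). Apply Lemma 1. ∎

## 3. Proof of the theorem

Assume (H). In particular, $K$ is infinite. Let $f\in K[t,X]$ be irreducible and separable in $X$, of degree $m$ in $X$ and with leading coefficient $\ell(t)$. Replacing $f$ by $\ell^{m-1}f(t,X/\ell)$, we may assume that $f$ is monic in $X$. Translating $t$, we may assume that its discriminant does not vanish at $0$. We must show that $K[t,X]/(f)$ is good.

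### Step 1. Reduction to an extension of constants

Let $\alpha$ be a root of the separable polynomial $f(0,X)$. Put $L=K(\alpha)$ and $d=[L:K]$. By Hensel's lemma, $f$ has a root $x\in L[[t]]$. Write
$$x=\sum_{j=0}^{d-1}\alpha^jy_j,\qquad y_j\in K[[t]].$$

Let $\alpha_1,\dots,\alpha_d$ be the conjugates of $\alpha$ over $K$. Conjugating coefficients shows that each $x_k=\sum_j\alpha_k^jy_j\in\overline K[[t]]$ is a root of $f$. The Vandermonde matrix $(\alpha_k^j)$ is invertible, so the $y_j$ lie in the field generated over $K(t)$ by the $\alpha_k$ and the $x_k$. Hence they are separable algebraic over $K(t)$.

Apply Lemma 2(a) to $K(t,y_0,\dots,y_{d-1})$ to obtain $y\in K[[t]]$ and $g\in K[t,Y]$. Put $n=\deg_Yg$. Since $g$ is irreducible over $L$, the ring $L[t,Y]/(g)$ is an order. Its fraction field $L(t,y)$ contains $x$, and its fibre at $a$ is $L[Y]/(g(a,Y))$. By Lemma 1, it suffices to prove that

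$$g(a,Y)\text{ is irreducible over }L\text{ for infinitely many }a\in K.\tag{$*$}$$

### Step 2. Independent copies by interpolation

By (H), choose a nonzero $e\in K$ with $g(e,Y)$ irreducible over $K$. Fix $r$ with $2^r>d$, and choose distinct $c_1,\dots,c_{r+1}\in K$ with $c_{r+1}=0$. Lagrange interpolation gives $u_1,\dots,u_r\in K[t]$ with
$$u_i(c_i)=e,\qquad u_i(c_j)=0\quad(1\le j\le r+1,\ j\ne i).$$
These polynomials are nonconstant. For $0\le i\le r$, put
$$B_i=K[t,Y_1,\dots,Y_i]\big/\big(g(u_1,Y_1),\dots,g(u_i,Y_i)\big).$$
Since $g$ is monic in $Y$, this is a free $K[t]$-module of rank $n^i$.

**Claim.** *For $0\le i\le r$, the $K[t]$-algebra $B_i$ embeds in $K[[t-c_{i+1}]]$.*

*Proof.* This is clear for $B_0=K[t]$. Let $i\geq1$, and suppose that $B_{i-1}\subseteq K[[t-c_i]]$.

Modulo $t-c_i$, the monic polynomial $g(u_i,Y)$ becomes the irreducible polynomial $g(e,Y)$. By Gauss's lemma, $g(u_i,Y)$ is irreducible over $K((t-c_i))$. Hence
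$$B_i=B_{i-1}[Y]/(g(u_i,Y))\ \subseteq\ K((t-c_i))[Y]/(g(u_i,Y))$$
is a domain.

The polynomials $u_1,\dots,u_i$ all vanish at $c_{i+1}$. We may therefore substitute them into the power series $y$, obtaining $y(u_j)\in K[[t-c_{i+1}]]$ with $g(u_j,y(u_j))=0$ for $j\le i$. Thus $Y_j\mapsto y(u_j)$ defines a $K[t]$-algebra homomorphism
$$B_i\longrightarrow K[[t-c_{i+1}]].$$
It is injective, because every nonzero element of a domain integral over $K[t]$ divides a nonzero element of $K[t]$. ∎

In particular, $B_r$ is an order inside $K[[t]]$. Each $g(u_i,Y)$ is separable over $K(t)$, because $g$ is separable and $u_i$ is nonconstant. So $\operatorname{Frac}B_r$ is separable over $K(t)$, and $B_r$ is good by Lemma 2(b).

### Step 3. Counting degrees

Let $b\in K$ be any of the infinitely many elements for which
$$B_r|_b=K[Y_1,\dots,Y_r]\big/\big(g(u_1(b),Y_1),\dots,g(u_r(b),Y_r)\big)$$
is a field. This field has degree $n^r$ over $K$.

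Suppose that every $g(u_i(b),Y)$ is reducible over $L$. Then each has a root $\beta_i\in\overline K$ of degree at most $n/2$ over $L$. The assignment $Y_i\mapsto\beta_i$ embeds the field $B_r|_b$ in $L(\beta_1,\dots,\beta_r)$. Hence
$$n^r\le[L(\beta_1,\dots,\beta_r):K]\le d\,(n/2)^r<n^r,$$
a contradiction.

So for each such $b$, some $g(u_i(b),Y)$ is irreducible over $L$. One index $i$ works for infinitely many $b$. Since $u_i$ is nonconstant, these $b$ give infinitely many values $a=u_i(b)$. This proves $(*)$ and the theorem. ∎

## 4. A remark on the change of variable

This section is not needed for the proof. The specialization we found for $f$ has the form $u_i(b)$, where $b$ is an irreducible specialization of an auxiliary absolutely irreducible polynomial. Problem 3.2 of [1] asks whether such a change of variable can be avoided. That is, given $f$, is there an absolutely irreducible $g$ such that, for all but finitely many $a$, irreducibility of $g(a,Y)$ implies irreducibility of $f(a,X)$?

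The answer is no, already over $\mathbb Q$. Let
$$f=X^4-2(t-1)X^2+(t+1)^2,$$
the minimal polynomial of $\sqrt t+\sqrt{-1}$ over $\mathbb Q(t)$. If $a=\pm b^2$ with $b\in\mathbb Q$, then $f(a,X)$ has a root in $\mathbb Q(\sqrt{-1})$, so it is reducible over $\mathbb Q$.

Let $g\in\mathbb Q[t,Y]$ be absolutely irreducible and of positive degree in $Y$. The field $F=\mathbb Q(t)[Y]/(g)$ does not contain $\sqrt{-1}$. So $\varepsilon t$ is a nonsquare in $F$ for some $\varepsilon\in\{1,-1\}$. Then
$$F[s]/(s^2-\varepsilon t)\cong\mathbb Q(s)[Y]/(g(\varepsilon s^2,Y))$$
is a field. By Hilbert's irreducibility theorem ($\mathbb Q$ is Hilbertian), $g(\varepsilon b^2,Y)$ is irreducible for infinitely many $b\in\mathbb Q$. For all of these, $f(\varepsilon b^2,X)$ is reducible.
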